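# An inverse theorem for better than square-root cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Steinhaus random multiplicative function and let $a(n)$ be any bounded sequence with positive mean square. We prove that $\mathbb E|\sum_{n\le N}a(n)f(n)|=o(\sqrt N)$ is possible only if, for some $y\to\infty$, the sequence correlates with completely multiplicative functions of the $y$-smooth part of $n$. The correlation is at least $\exp(-(\log\log y)^{1/2+o(1)})$, and the exponent $1/2$ is optimal. This answers a question of Xu for all such coefficients.

## 1. Introduction

Choose the values $f(p)$ independently and uniformly on the unit circle, and extend $f$ completely multiplicatively. For this Steinhaus random multiplicative function, Harper [11] proved that
$$\mathbb E\Big|\sum_{n\le N}f(n)\Big|\asymp\frac{\sqrt N}{(\log\log N)^{1/4}},$$
although the variance of the sum is $N$. The saving comes from the critical multiplicative chaos of a random Euler product. Xu [20] asked for which coefficients the weighted sum $S=\sum_{n\le N}a(n)f(n)$ satisfies
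$$\mathbb E|S|=o\Big(\Big(\sum_{n\le N}|a(n)|^2\Big)^{1/2}\Big). \tag{1.1}$$
He found the threshold for (1.1) when $a$ is the indicator function of the rough numbers, and he raised the following problem, deliberately in an informal way.

**Question 1.1** ([20, Question 9.1]). Must coefficients satisfying (1.1) be of multiplicative nature?

### 1.1. Earlier work

The size or distribution of $S$ is now understood for several particular families. These include the full sum (Gorodetsky and Wong [9]), short intervals (Caich [5]; Harper, Soundararajan and Xu [12]), periodic weights (Schlitt [15]) and random dense sets (Xu [21]).

For general coefficients, the closest result known to us is the criterion of Soundararajan and Xu [16]. It gives a central limit theorem, and so excludes (1.1), when the multiplicative energy is essentially diagonal. As explained in [12], this loses a power of $\log N$ already for short intervals. The arguments that reach the true threshold put barriers on an Euler product, and a general sequence has no Euler product.

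### 1.2. Measuring multiplicative structure

Question 1.1 needs to be interpreted locally. Suppose that $a$ is unimodular and $a(pn)=a(n)$ for all primes $p\le y$, where $y\to\infty$ arbitrarily slowly. Then (1.1) holds, however $a$ depends on the larger primes (Lemma 8.1).

We therefore make the following definition. For $16\le y\le N$, put $\vartheta=1/\log\log y$ and pick $n\le N$ uniformly. Select each prime $p\le y$ with $p\,\|\,n$ independently with probability $1-\vartheta$. Let $d$ be the product of the selected primes and let $m=n/d$. On average $m$ has only $O(1)$ prime factors up to $y$, so $d$ is essentially the $y$-smooth part of $n$. Set
$$\mathcal C(a;N,y)=\max\big|\mathbb E\,a(md)\,\psi(m)\,g_m(d)\big|. \tag{1.2}$$
The maximum is over all $\psi$ with $|\psi|\le1$ and all completely multiplicative $g_m$ with $|g_m|\le1$, where $g_m$ may depend *only on the $y$-smooth part of $m$*.

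### 1.3. Main results

**Theorem 1.2.** *There is an absolute constant $C$, and for each $\delta>0$ there is $c>0$, such that the following holds. Suppose that $|a(n)|\le1$, that $\sum_{n\le N}|a(n)|^2\ge\delta N$, and that*
$$\mathbb E\Big|\sum_{n\le N}a(n)f(n)\Big|\le\varepsilon\sqrt N,\qquad 0<\varepsilon\le c^2.$$
*Then there is $y$ with $e^{c/\varepsilon}\le y\le N$ and*
$$\mathcal C(a;N,y)\ge\exp\big(-(\log\log y)^{1/2}(\log\log\log y)^C\big). \tag{1.3}$$

In particular, a saving of any fixed power of $\log y$ in (1.2), for all large $y\le N$, rules out (1.1). The bound (1.3) is optimal apart from the triple logarithm.

**Theorem 1.3.** *For every $K>0$ there is a sequence $a:\mathbb N\to\{\pm1\}$ that satisfies (1.1) and has*
$$\mathcal C(a;N,y)\le\exp\big(-K(\log\log y)^{1/2}\big)\qquad\text{for all } N\ge y\ge y_0(K).$$

This sequence has correlation $o(1)$ with every multiplicative function bounded by $1$. So the most literal reading of Question 1.1 has a negative answer, while Theorem 1.2 gives a positive answer at the right scale.

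The proof of Theorem 1.2 has three steps.

1. We replace the Euler product by a random matrix. For $a=1$, its singular values play the role of the values of the Euler product at about $\log y$ points of the critical line. If (1.1) holds, the operator norm is not small at some scale.
2. We bound that norm by hypercontractivity in a Schatten class, with a remainder term (Lemma 5.1). The main term is exactly critical, so the remainder must be small. This forces a multiplicative energy of $a$ to be nearly maximal.
3. We show that nearly maximal energy comes from a multiplicative function, using an entropy argument for holomorphic polynomials (Lemma 3.2).

Applying Weissler's inequality [19] one prime at a time goes back to Bayart [2], and Lemma 5.1 is a complex relative of the inequality of Ball, Carlen and Lieb [1]. Lemma 3.2 builds on Janson [13] and Carlen [6]. It is also motivated by the work of Eldan, Lehec and Shenfeld [8], who compare near-extremizers of the logarithmic Sobolev inequality with Gaussian mixtures. The third step is analogous to the inverse theorems of Bhangale, Khot and Minzer [3] over fixed finite alphabets, which we do not use.

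**Organization.** Section 2 reduces Theorem 1.2 to four propositions. Section 3 contains probabilistic tools, and Sections 4–7 prove the propositions. Theorem 1.3 is proved in Section 8, and Section 9 discusses what remains open.

## 2. Proof of Theorem 1.2

An integer is $z$-smooth if all its prime factors are at most $z$, and $z$-rough if they all exceed $z$. We write $\omega(n)$ for the number of primes dividing $n$, and $\omega_{\mathcal P}(n)$ for the number of those in a set $\mathcal P$. For matrices and operators, $\|\cdot\|_r$ is the Schatten norm, so $\|\cdot\|_\infty$ is the operator norm.

Put $z_k=\exp(e^k)$. For a large integer $k$, write
$$z=z_k,\qquad y=z_{k+1},\qquad J=e^k=\log z,\qquad\vartheta=\frac1{k+1},\qquad\Lambda=1-\frac\vartheta3.$$
The notation $X\gtrapprox Y$ means $X\ge Y\exp(-k^{1/2}(\log k)^{O(1)})$. The implied constant in a conclusion depends only on the one in the hypothesis.

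Let $\mathcal P$ be the set of primes in $(J,z]$ and $\mathcal Q$ the set of the other primes up to $y$. We write $x\sim\lambda$ for the random integer $\prod_{p\in\mathcal P}p^{X_p}$, where the $X_p$ are independent Poisson variables with means $\lambda/p$. We write $x\sim^*\lambda$ if, in addition, each $p\in\mathcal Q$ is included once, independently, with probability $1/(p+1)$. Different random integers are independent unless stated otherwise.

In the four propositions below, $y\le N$, and $a$ is bounded by $1$ and supported on squarefree $n\le N$. Define the matrix
$$U(x)=c_0\Big(\frac{xJ}N\Big)^{1/2}\big(a(xpm)\big)_{p,m}, \tag{2.1}$$
with rows indexed by primes $p\in(z,y]$ and columns by $z$-rough integers $1<m\le N$. For a small absolute constant $c_0>0$,
$$\|U(x)\|_\infty^2\le\frac1J,\qquad|\operatorname{tr}U(x)U(x')^*|\le\min\Big(\frac x{x'},\frac{x'}x\Big)^{1/2}. \tag{2.2}$$
Indeed, by the sieve there are $O(X/J)$ rough integers in $(1,X]$. Hence $O(X/J)$ pairs have $pm\le X$, which gives the second bound. Also $\sum_{m\le X/p}m^{-1/2}\ll(X/p)^{1/2}/J$, and likewise with $p$ and $m$ exchanged, so Schur's test gives the first.

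The dilates $U_h(x)=U(hx)$ also satisfy (2.2). With $d,d'\sim\alpha$ and $b,b'\sim\beta$, define the energy
$$\begin{aligned}\mathcal E(U;\alpha,\beta)&=\mathbb E\operatorname{tr}\big[U(db)U(d'b)^*U(d'b')U(db')^*\big]\\&=\mathbb E_{b,b'}\|\mathbb E_dU(db')^*U(db)\|_2^2=\mathbb E_{d,d'}\|\mathbb E_bU(db)U(d'b)^*\|_2^2.\end{aligned} \tag{2.3}$$
By (2.2) it lies in $[0,1/J]$. Finally, let $\mathcal F_k=\sigma(f(p):p\le z_k)$, and put
$$V_k=\frac1N\mathbb E\big[|S|^2\mid\mathcal F_k\big],\qquad\mathcal M_k=\frac1J\sum_r\frac1r\,\mathbb E\Big\|\sum_{x\ z\text{-smooth}}\frac{f(x)}{\sqrt x}U(rx)\Big\|_\infty^2,$$
where $r\ge1$ runs over squarefree products of primes in $(z,y]$.

**Proposition 2.1.** *We have $\mathbb E|V_{k+1}-V_k|\ll\mathcal M_k^{1/2}+\exp(-\log N/(4\log y))$.*

**Proposition 2.2.** *If $\mathcal M_k\ge k^{-4}$, then $\mathbb E_{h\sim^*\vartheta/3}\,\mathcal E(U_h;\Lambda/2,\Lambda/2)\gtrapprox1/J$.*

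**Proposition 2.3.** *Let $U$ be any matrix function supported on squarefree integers and satisfying (2.2). If $\mathcal E(U;\Lambda/2,\Lambda/2)\gtrapprox1/J$, then some unimodular completely multiplicative $g$ satisfies*
$$\mathbb E_{x\sim2\vartheta/3}\big\|\mathbb E_{d\sim1-\vartheta}\,g(d)U(xd)\big\|_\infty^2\gtrapprox1/J.$$

**Proposition 2.4.** *Suppose that there are unimodular completely multiplicative functions $g_h$ with*
$$\mathbb E_{h\sim^*\vartheta}\big\|\mathbb E_{d\sim1-\vartheta}\,g_h(d)U(hd)\big\|_\infty^2\gtrapprox1/J.$$
*Then $\mathcal C(a;N,y)\gtrapprox1$.*

*Proof of Theorem 1.2 assuming Propositions 2.1–2.4.* Suppose that $\mathcal M_k\ge k^{-4}$. Since $\mathcal E\le1/J$, Proposition 2.2 shows that Proposition 2.3 applies to $U_h$ with probability $\gtrapprox1$. Choosing the best $g$ for each product $hx\sim^*\vartheta$ gives the hypothesis of Proposition 2.4. Thus
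$$\mathcal M_k\ge k^{-4}\quad\Longrightarrow\quad\mathcal C(a;N,z_{k+1})\gtrapprox1. \tag{2.4}$$

Now let $a$ be any sequence bounded by $1$. Let $\tau>0$, let $y_0$ be large in terms of $\tau$, and suppose that (1.3) fails for all $y\in[y_0,N]$. We claim that
$$S=S'+S'',\qquad\|S'\|_{L^4}\ll_\tau\sqrt{N\log y_0},\qquad\|S''\|_{L^2}\le2\tau\sqrt N. \tag{2.5}$$

Write $n=vn'$, with $v$ powerful and $n'$ squarefree and coprime to $v$. The reciprocals of the powerful numbers have a finite sum, so the terms with $v>v_0(\tau)$ have $L^2$ norm at most $\tau\sqrt N$. For $v\le\min(v_0,N)$, put $N_v=\lfloor N/v\rfloor$ and
$$a_v(n')=a(vn')\mu^2(n')\mathbf 1_{(n',v)=1}\qquad(n'\le N_v).$$
Let $S_v$, $V_k$ and $\mathcal M_k$ refer to $a_v$ and $N_v$. Restricting $\psi$ to those $m$ with powerful part $v$ shows that $\mathcal C(a_v;N_v,y)\le2v\,\mathcal C(a;N,y)$.

Let $k_0$ be least with $z_{k_0}\ge y_0$. For a large $u$, let $k_1\ge k_0$ be least with $z_{k_1+1}>N_v^{1/u}$. If $C$ is large enough, (2.4) gives $\mathcal M_k<k^{-4}$ for $k_0\le k<k_1$. By Proposition 2.1,
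$$\mathbb E|V_{k_1}-V_{k_0}|\ll1/k_0+e^{-u/4}.$$
Let $\mathcal G$ be the event $V_{k_1}\le2V_{k_0}$. For $u$ and $y_0$ large in terms of $\tau$,
$$\mathbb E|S_v|^2\mathbf 1_{\mathcal G^c}\le2N\,\mathbb E|V_{k_1}-V_{k_0}|\le(\tau/v_0)^2N.$$

Every $z_{k_1}$-rough integer up to $N_v$ has $O_u(1)$ divisors. Expanding the fourth moment and applying Cauchy–Schwarz therefore gives $\mathbb E[|S_v|^4\mid\mathcal F_{k_1}]\ll_uN^2V_{k_1}^2$. Moreover, $V_{k_0}$ is a combination of the orthonormal variables $f(r)\overline{f(r')}$, with $r,r'$ coprime and $z_{k_0}$-smooth, and the coefficients have size at most $1/\max(r,r')$. Hence
$$\mathbb E|S_v|^4\mathbf 1_{\mathcal G}\ll_uN^2\,\mathbb EV_{k_0}^2\ll N^2(\log y_0)^2.$$
Summing over $v$ proves (2.5).

Take $\tau=\delta/4$. By Hölder's inequality,
$$\delta N\le\mathbb E|S|^2\le\|S\|_{L^1}^{1/2}\|S\|_{L^2}^{1/2}\|S'\|_{L^4}+\delta N/2,$$
so $\mathbb E|S|\gg_\delta\sqrt N/\log y_0$. With $y_0=e^{c/\varepsilon}$ and $c$ small, this contradicts the hypothesis. ∎

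## 3. Probabilistic preparations

### 3.1. Poisson integers

Put $\ell=\sum_{p\in\mathcal P}1/p=k-\log k+O(1)$. Under $x\sim\lambda$, a squarefree product $x$ of primes in $\mathcal P$ has probability $e^{-\lambda\ell}\lambda^{\omega(x)}/x$. The Poisson law also gives, for any $\phi\ge0$,
$$\mathbb E\sum_{p\mid x}\phi(p,x)\le\sum_{p\in\mathcal P}\frac\lambda p\,\mathbb E\,\phi(p,px). \tag{3.1}$$

**Lemma 3.1.** *Let $0<\lambda,\lambda'<L\le1$. Let $\phi$ take values in the unit ball of a Hilbert space, and put*
$$\Theta(\lambda)=\mathbb E_{x\sim L-\lambda}\|\mathbb E_{d\sim\lambda}\phi(xd)\|^2.$$
*If $\lambda\gg1/\log k$, $L-\lambda'\gg1/k$ and $\Theta(\lambda)\gtrapprox1$, then $\Theta(\lambda')\gtrapprox1$. The same holds if $\Theta$ is averaged over a random choice of $\phi$.*

*Proof.* The Charlier polynomials, defined by $(1+s)^Xe^{-\mu s}=\sum_jC_j(X;\mu)s^j/j!$, form an orthogonal basis for the Poisson law of mean $\mu$, with squared norms $j!\mu^j$. Averaging over a Poisson summand of mean $\mu-\mu'$ sends $C_j(\cdot\,;\mu)$ to $C_j(\cdot\,;\mu')$. Expanding $\phi$ in products of these polynomials gives
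$$\Theta(\lambda)=\sum_jc_j(1-\lambda/L)^j,\qquad c_j\ge0,\quad\sum_jc_j\le1.$$
We have $1-\lambda'/L\ge(1-\lambda/L)^\theta$ for some $1\le\theta\ll(\log k)^2$. Jensen's inequality gives $\Theta(\lambda')\ge\Theta(\lambda)^\theta$. ∎

### 3.2. Gaussian polynomials

Let $Z=(Z_p)_{p\in\mathcal P}$ be a standard complex Gaussian vector, with law $\gamma$. To a function $F$ supported on squarefree products of primes in $\mathcal P$ we attach the polynomial
$$F^\lambda(Z)=e^{-\lambda\ell/2}\sum_x\Big(\frac{\lambda^{\omega(x)}}x\Big)^{1/2}F(x)\prod_{p\mid x}Z_p.$$
Then $\mathbb E\|F^\lambda(Z)\|^2=\mathbb E_{x\sim\lambda}\|F(x)\|^2$. For scalar functions and $d,d',b,b'\sim\kappa$, we also have
$$\mathbb E\big[F_1^{2\kappa}\overline{F_2^{2\kappa}}F_3^{2\kappa}\overline{F_4^{2\kappa}}\big](Z/\sqrt2)=\mathbb E\,F_1(db)\overline{F_2(d'b)}F_3(d'b')\overline{F_4(db')}. \tag{3.2}$$
This is checked one prime at a time. The value $\mathbb E|Z_p|^4=2$ matches the two ways in which $p$ can exactly divide all four arguments.

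**Lemma 3.2.** *Let $W\ne0$ be a holomorphic polynomial with values in a finite-dimensional Hilbert space, and put $\Psi(s)=s\log\mathbb E\|W(\sqrt sZ)\|^{2/s}$.*

(i) *$\Psi$ is nondecreasing.*

(ii) *If $\Psi(1)\le0$ and $\Psi(1/2)\ge\log\epsilon$, then there are $\beta\in[1/8,1/4]$ and a vector $\zeta$ such that*
$$\mathbb E\|W(\sqrt\beta\,\zeta+\sqrt{1-\beta}\,Z)\|^2\ge\tfrac12\epsilon^5e^{|\zeta|^2}.$$

Part (i) is Janson's inequality [13], which falls out of the proof.

*Proof.* Append a small constant coordinate to $W$, so that $W$ has no zeros. Part (i) survives the limit, and the factor $1/2$ absorbs the change in (ii).

Write $D(\cdot\|\cdot)$ for relative entropy, and $\gamma_h$ for $\gamma$ translated by $h$. For a probability measure $\mu=e^\varphi\gamma$, Gross's logarithmic Sobolev inequality [10] reads
$$D(\mu\|\gamma_h)\le\mathbb E_\mu|\bar\partial\varphi-h|^2. \tag{3.3}$$
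Take $\varphi(Z)=(\log\|W(\sqrt sZ)\|^2-\Psi(s))/s$ and $\nu=e^\varphi\gamma$. Put $u=\bar\partial\varphi$, $I=\mathbb E_\nu|u|^2$ and $D=D(\nu\|\gamma)$. Differentiation and Gaussian integration by parts give
$$\Psi'(s)=\mathbb E_\nu\operatorname{Re}(\bar Z\cdot u)-D=I+\mathbb E_\nu\sum_p\partial_p\bar\partial_p\varphi-D\ge I-D\ge0,$$
because $\varphi$ is subharmonic. This proves (i).

For (ii), the mean value theorem gives $s\in[1/2,3/4]$ with
$$\Delta:=I-D\le4(\Psi(1)-\Psi(1/2)).$$
Give a pair $(Z_1,Z_2)$ the density $\exp\varphi((Z_1+Z_2)/\sqrt2)$ with respect to $\gamma\otimes\gamma$. Let $\nu_0$ be the common marginal, let $\mu$ be the law of $Z_2$ given $Z_1$, and let $h=\mathbb E[u\mid Z_1]/\sqrt2$. The chain rule and (3.3) give $D=D_1+D_2$, where
$$D_1=D(\nu_0\|\gamma)\le\mathbb E|h|^2,\qquad D_2=\mathbb ED(\mu\|\gamma)\le I/2.$$
It follows that
$$\mathbb ED(\mu\|\nu_0)=D_2-D_1=2D_2-D\le\Delta,$$
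$$\mathbb ED(\mu\|\gamma_h)\le\mathbb E|u/\sqrt2-h|^2=I/2-\mathbb E|h|^2\le\Delta.$$
Fix a value of $Z_1$ with $sD(\mu\|\nu_0)+(1-s)D(\mu\|\gamma_h)\le\Delta$. Jensen's inequality under $\mu$ gives
$$\int\Big(\frac{d\nu_0}{d\gamma}\Big)^s\Big(\frac{d\gamma_h}{d\gamma}\Big)^{1-s}d\gamma\ge e^{-\Delta}.$$
By (i), the first factor at the point $Z_2$ is at most $e^{-\Psi(s)}\mathbb E_Z\|W(Z/\sqrt2+\sqrt{s/2}\,Z_2)\|^2$. The second factor equals $e^{-s(1-s)|h|^2}d\gamma_{(1-s)h}/d\gamma$. This proves (ii) with $\beta=(1-s)/2$ and $\zeta=\sqrt{s(1-s)}\,h$. ∎

**Lemma 3.3.** *Let $w,w'$ be vector functions and $G$ a matrix function, all supported on squarefree integers. Suppose that $\|w(x)\|\le1$ for all $x$, and that for $d,b\sim\lambda$,*
$$\mathbb E\|w'(b)\|^2\le1,\qquad\mathbb E\|G(db)\|_2^2\le1,\qquad|\mathbb E\,w(d)^*G(db)w'(b)|\ge\epsilon.$$
*Then there are $\beta\in[1/8,1/4]$ and a unimodular completely multiplicative $g$ with*
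$$\mathbb E_{x\sim(1-\beta)\lambda}\|\mathbb E_{d\sim\beta\lambda}\,g(d)w(xd)\|^2\gg\epsilon^{20}.$$

*Proof.* Put $W=w^\lambda$ and $W'=(\overline{w'})^\lambda$. Comparing coefficients shows that $\mathbb E\,w(d)^*G(db)w'(b)$ is the Gaussian inner product of $G^{2\lambda}(Z)$ and $W(Z/\sqrt2)\otimes W'(Z/\sqrt2)$. Lemma 3.2(i) gives $\mathbb E\|W'(Z/\sqrt2)\|^4\le1$, so Hölder's inequality gives $\mathbb E\|W(Z/\sqrt2)\|^4\ge\epsilon^4$.

Apply Lemma 3.2(ii), and define a completely multiplicative $g_1$ by $\zeta_p=(\beta\lambda/p)^{1/2}g_1(p)$. With $x\sim(1-\beta)\lambda$ and $d\sim\beta\lambda$,
$$\mathbb E\|W(\sqrt\beta\,\zeta+\sqrt{1-\beta}\,Z)\|^2=e^{\beta\lambda\ell}\,\mathbb E_x\|\mathbb E_dg_1(d)w(xd)\|^2,\qquad e^{|\zeta|^2}=e^{\beta\lambda\ell}\,\mathbb E|g_1(d)|^2.$$
After a small perturbation, $g_1$ has no zeros. For complex $s$, put $g_s=g_1|g_1|^{s-1}$, and let $\Phi(s)$ be the function $x\mapsto\mathbb E_dg_s(d)w(xd)$, regarded as a vector in $L^2$. Then
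$$\|\Phi(1)\|^2\gg\epsilon^{10}\,\mathbb E|g_1(d)|^2,\qquad\|\Phi(2+it)\|\le\mathbb E|g_1(d)|^2.$$
The three lines theorem gives $\|\Phi(it)\|\gg\epsilon^{10}$ for some real $t$, and $g_{it}$ is unimodular. ∎

## 4. Proof of Proposition 2.1

For $z$-rough $m$, let $s_m=N^{-1/2}\sum_{x\ z\text{-smooth}}a(xm)f(x)$. Let $M=(s_{rm})_{r,m}$, where $r$ is as in the definition of $\mathcal M_k$ and $m\ge1$ is $z$-rough. Sorting pairs of rough integers by their greatest common divisor gives
$$V_{k+1}=\sum_{(r,r')=1}f(r)\overline{f(r')}\,(MM^*)_{r,r'}.$$
The term $r=r'=1$ is $V_k$. Let $M'$ be $M$ without the row $r=1$. By orthogonality,
$$\mathbb E\big[|V_{k+1}-V_k|^2\mid\mathcal F_k\big]\le2\|M'M^*\|_2^2\le2\|M'\|_\infty^2\|M\|_2^2.$$
Since $\mathbb E\|M\|_2^2\le\sum_r1/r\ll1$, Cauchy–Schwarz gives $\mathbb E|V_{k+1}-V_k|\ll(\mathbb E\|M'\|_\infty^2)^{1/2}$.

Separate the column $m=1$, and extract one prime from each row index. This gives
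$$\|M'\|_\infty^2\le\sum_r|s_r|^2+\sum_r\big\|(s_{rpm})_{p,\,m>1}\big\|_\infty^2.$$
The second sum has mean $c_0^{-2}\mathcal M_k$. The first has mean at most the proportion of $y$-smooth integers up to $N$, which is $\ll\exp(-\log N/(2\log y))$ by [18, Theorem III.5.1]. ∎

## 5. Proof of Proposition 2.2

### 5.1. An inequality for one prime

Let $q=1+\eta$ with $0<\eta\le1/2$, and abbreviate $\|\cdot\|=\|\cdot\|_{2q}$. Let $\xi$ be uniform on the unit circle.

**Lemma 5.1.** *Let $A,B$ be matrices of the same shape.*

(i) $(\mathbb E\|A+\xi B\|^{2q})^{1/q}\le\|A\|^2+q\|B\|^2$.

(ii) *Let $0<\epsilon\le t\le1$ and $c=1/(12+12\log(1/t))$. Put*
$$D(A,B)=(1-c)\|B\|^2-c\|A\|^2+\frac c2\big\|(A\ \ B)\big\|^2+\frac c2\Big\|\binom AB\Big\|^2.$$
*Then, with an absolute implied constant,*
$$(\mathbb E\|A+\epsilon\xi B\|^{2q})^{1/q}\le\|A\|^2+q\epsilon^2D(A,B)+O\big(t\epsilon^2(\|A\|^2+\|B\|^2)\big).$$

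*Proof.* By padding and continuity, we may assume that $A$ is square and invertible and that $B\ne0$. For positive matrices $X,X'$ with eigenvalues $\mu_i,\mu_j'$, define
$$Q(X,X')=\sum_{i,j}|B_{ij}|^2\phi(\mu_i,\mu_j'),\qquad\phi(\mu,\mu')=\int_0^1(\theta\mu+(1-\theta)\mu')^\eta\,d\theta,$$
where $B$ is written in the two eigenbases. Equivalently,
$$Q(X,X')=\int_0^1\big\langle(\theta L_X+(1-\theta)R_{X'})^\eta B,B\big\rangle\,d\theta,$$
where $L$ and $R$ denote left and right multiplication. Since $x^\eta$ is operator monotone [4, Chapter V], $Q$ increases with $X$ and $X'$.

Let $F(w)=\|A+wB\|^{2q}$. By unitary invariance we may take $A=\operatorname{diag}(\sqrt{\lambda_i})$. The second-order expansion of a trace function gives
$$\partial\bar\partial F(0)=q\sum_{i,j}|B_{ij}|^2\Big(\lambda_j^\eta+\lambda_i\frac{\lambda_i^\eta-\lambda_j^\eta}{\lambda_i-\lambda_j}\Big)=q^2\|A\|^{2\eta}Q(X,X'), \tag{5.1}$$
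where $X=AA^*/\|A\|^2$ and $X'=A^*A/\|A\|^2$. We claim that
$$Q(X,X')\le\|B\|^2,\qquad Q(X,X')\le D(A,B)+O\big(t(\|A\|^2+\|B\|^2)\big). \tag{5.2}$$

By monotonicity we may replace $X,X'$ by
$$Y=X+tBB^*/\|B\|^2,\qquad Y'=X'+tB^*B/\|B\|^2.$$
These have $q$-norm at most $1+t$. From now on $\mu_i$, $\mu_j'$ and $B_{ij}$ refer to $Y$ and $Y'$. We need four estimates.

First, $\sum_i|B_{ij}|^2/\mu_i=(B^*Y^{-1}B)_{jj}\le\|B\|^2/t$. So the terms with $\mu_i<t^2\mu_j'$ contribute at most $t\|B\|^2\sum_j(\mu_j')^q\ll t\|B\|^2$ to $Q(Y,Y')$. The same bound holds for the terms with $\mu_j'<t^2\mu_i$.

Second, if $t^2\le\mu/\mu'\le t^{-2}$, then
$$\phi(\mu,\mu')\le c\,\frac{\mu^\eta+(\mu')^\eta}2+(1-c)\Big(\frac{\mu+\mu'}2\Big)^\eta. \tag{5.3}$$
By homogeneity, take $\mu=e^v$ and $\mu'=e^{-v}$ with $0\le v\le\log(1/t)$, and put $T=\tanh v$. The binomial series gives
$$\phi(\mu,\mu')=(\cosh v)^\eta\cdot\frac12\int_{-1}^1(1+sT)^\eta\,ds\le(\cosh v)^\eta e^{-\eta T^2/12}.$$
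Since $\log\cosh v\le vT\le(1+v)T^2$, this is at most $(\cosh v)^{\eta(1-c)}\le c+(1-c)(\cosh v)^\eta$. That proves (5.3).

Third,
$$\sum_{i,j}|B_{ij}|^2\Big(\frac{\mu_i+\mu_j'}2\Big)^\eta\le(1+t)\|B\|^2. \tag{5.4}$$
To see this, normalize $\|B\|=1$ and take the polar decomposition $B=V|B|$. Put $\rho_{ij}=(\mu_i^q+(\mu_j')^q)/2$, and consider the array
$$\rho_{ij}^{s/2}\big(V|B|^{q(1-s)}\big)_{ij}.$$
Its squared $\ell^2$ norm is $1$ when $\operatorname{Re}s=0$. It is at most $(1+t)^q$ when $\operatorname{Re}s=1$, because the rows and columns of a contraction have norm at most $1$. The three lines theorem at $s=\eta/q$, with the inequality $(\mu_i+\mu_j')/2\le\rho_{ij}^{1/q}$, gives (5.4).

Fourth, Hölder's inequality and $Y^\eta\ge X^\eta$ give
$$\sum_{i,j}|B_{ij}|^2\mu_i^\eta=\operatorname{tr}Y^\eta(AA^*+BB^*)-\operatorname{tr}Y^\eta AA^*\le(1+t)\|(A\ \ B)\|^2-\|A\|^2.$$
The same holds for $\mu_j'$ and the column matrix.

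Together these prove the second claim in (5.2). The first follows from $\phi(\mu,\mu')\le((\mu+\mu')/2)^\eta$ and (5.4), on letting $t\to0$.

Finally, put $m(r)=\mathbb EF(\sqrt r\,\xi)$. The function $F$ is $C^1$, and it is smooth off the finitely many points where $A+wB$ is singular. By Green's theorem, $m'(r)$ is the mean of $\partial\bar\partial F$ over the disc $|w|^2\le r$. In particular $m$ increases, so the mean of $F^{\eta/q}$ over this disc is at most $m(r)^{\eta/q}$.

Let $Q_*$ bound the quantity $Q$ in (5.1) for all $A+wB$ with $|w|\le\epsilon$. Then $m'\le q^2Q_*m^{\eta/q}$ on $(0,\epsilon^2]$, that is, $(m^{1/q})'\le qQ_*$. Integrating and using (5.2) proves both parts, since
$$D(A+wB,B)=D(A,B)+O\big(\epsilon(\|A\|^2+\|B\|^2)\big).\qquad∎$$

### 5.2. Iteration over the primes

Lemma 5.1 also holds when $A,B$ are polynomials in the other variables $f(p)$ and the norm is $(\mathbb E\|\cdot\|_{2q}^{2q})^{1/(2q)}$. To see this, apply it to block diagonal matrices formed from Riemann sums.

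Take $\eta=k^{-1/2}$ and $t=1/k$, so that $c\asymp1/\log k$. In the definition of $\mathcal M_k$, use $\mathbb E\|\cdot\|_\infty^2\le(\mathbb E\|\cdot\|_{2q}^{2q})^{1/q}$. Then remove the variables $f(p)$ one at a time, using part (ii) with $\epsilon=p^{-1/2}$ for $p\in\mathcal P$ and part (i) for $p\le J$.

Each $p\in\mathcal P$ produces four terms, with weights $\rho_p$. We compare these weights with probabilities $\pi_p$:

| term | $A$ | $B$ | $\frac1{\sqrt2}\binom AB$ | $\frac1{\sqrt2}(A\ \ B)$ |
|---|---|---|---|---|
| $\rho_p$ | $1-\frac{qc}p+O(\frac1{kp})$ | $\frac{q(1-c)}p+O(\frac1{kp})$ | $\frac{qc}p$ | $\frac{qc}p$ |
| $\pi_p$ | $1-\frac{1+c}p$ | $\frac{1-c}p$ | $\frac cp$ | $\frac cp$ |

Each $p\in\mathcal Q$ produces only the first two terms; for $p>z$ they come from the sum over $r$. For these primes we use the weights $1$ and $q/p$, and the probabilities $p/(p+1)$ and $1/(p+1)$.

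Choose one term for each prime. Let $h,D_1,D_2$ be the products of the primes making the second, third and fourth choices. The resulting matrix is
$$H=2^{-\omega(D_1D_2)/2}\big(U(hdb)\big)_{d\mid D_1,\ b\mid D_2},$$
and $J\mathcal M_k\le\sum(\prod_p\rho_p)\|H\|_{2q}^2$, summed over all choices. For every $p\le y$,
$$\sum\frac{\rho_p^2}{\pi_p}\le\exp\Big(\frac{2q+2\eta^2+O(1/k)}p\Big).$$
Indeed, for $p\in\mathcal P$ the coefficient of $1/p$ is $1+c-2qc+q^2(1+c)=2q+(1+c)\eta^2$. For $p\in\mathcal Q$ the sum is $(1+1/p)(1+q^2/p)$.

We have $\|H\|_2\le1$, so Hölder's inequality gives $\|H\|_{2q}\le\|H\|_4^{2\eta/q}$. By Cauchy–Schwarz and Jensen's inequality,
$$\mathcal M_k\ll e^{(\eta+\eta^2)k}\big(\mathbb E_\pi\|H\|_4^4\big)^{\eta/q}\le e^{2\eta^2k}\big(J\,\mathbb E_\pi\|H\|_4^4\big)^{\eta/q}. \tag{5.5}$$
Thus $\mathcal M_k\ge k^{-4}$ implies $J\,\mathbb E_\pi\|H\|_4^4\ge\exp(-O(\sqrt k\log k))$.

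Now expand
$$\|H\|_4^4=\mathbb E\operatorname{tr}\big[U(hdb)U(hd'b)^*U(hd'b')U(hdb')^*\big],$$
with uniformly chosen divisors $d,d'\mid D_1$ and $b,b'\mid D_2$. Under $\pi$, a prime $p\in\mathcal P$ divides all four arguments with probability $(1-c/2)/p$. For each of $d,d',b,b'$, it divides that variable alone with probability $c/(4p)$. This law is within total variation $O(p^{-2})$ of the corresponding Poisson law, and the trace is at most $1/J$ in size. Hence
$$\mathbb E_{h\sim^*1-c/2}\,\mathcal E(U_h;c/4,c/4)=\mathbb E_\pi\|H\|_4^4+O(J^{-2})\gtrapprox1/J.$$

By (2.3), Lemma 3.1 applies with $\phi(x)=\sqrt J\,U(xb')^*U(xb)$, where the $\mathcal Q$-part of $h$ is held fixed and absorbed into $U$. It raises the parameter of $d,d'$ to $\Lambda/2$ and lowers that of $h$ by the same amount. A second application, with $\phi(x)=\sqrt J\,U(dx)U(d'x)^*$, does the same for $b,b'$. This leaves $h\sim^*\vartheta/3$, as required. ∎

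**Remark 5.2.** The exponent $1/2$ in (1.3) comes from (5.5). The terms linear in $\eta k$ cancel, and the remaining loss $e^{2\eta^2k}$ limits $\eta$ to about $k^{-1/2}$.

## 6. Proof of Proposition 2.3

Applying Lemma 3.3 directly with $G=U$ would lose powers of $J$, because of (2.2). We instead take a Gaussian combination of dilates of $U$ in which a single singular value is significant.

### 6.1. Partial traces

For $0<\lambda<\Lambda$, let $H_\lambda$ be the operator between $L^2$ spaces given by
$$(H_\lambda v)(d)=\mathbb E_bU(db)v(b),\qquad d\sim\lambda,\quad b\sim\Lambda-\lambda.$$
Put $T_\lambda=H_\lambda H_\lambda^*$. By (2.2), $\operatorname{tr}T_\lambda\le1$ and $\|T_\lambda\|_\infty\le1/J$. All kernels below are supported on squarefree integers, so the spaces are effectively finite-dimensional.

Let $\sigma$ have kernel $\sigma(d,d')$ with $d,d'\sim\lambda$, and let $\mu<\lambda$. We write $\sigma|_\mu$ for the operator with kernel $\mathbb E_{x\sim\lambda-\mu}\sigma(dx,d'x)$, where now $d,d'\sim\mu$. This operation is transitive, it preserves positivity and trace, and $T_\lambda|_\mu=T_\mu$.

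**Lemma 6.1.** *If $0\le\sigma\le T_\lambda$ and $\mu=\lambda^2/\Lambda$, then $J\operatorname{tr}(\sigma|_\mu)^2\ge(J\operatorname{tr}\sigma^2)^4$.*

*Proof.* Factor $\sigma(d,d')=u(d)u(d')^*$, and put $v(b)=\mathbb E_du(d)^*U(db)$. Then
$$\operatorname{tr}\sigma^2\le\operatorname{tr}\sigma T_\lambda=\mathbb E\operatorname{tr}\big[(u(d)v(b))^*U(db)\big]\le\Big(\mathbb E\big\|\mathbb E[u(d)v(b)\mid db]\big\|_2^2\Big)^{1/2}.$$
Two conditionally independent factorizations $db=d'b'$ have the form
$$d=x_1x_2,\qquad b=x_3x_4,\qquad d'=x_1x_3,\qquad b'=x_2x_4.$$
Here the $x_i$ are independent Poisson integers, with $x_1\sim\mu$ and $x_4\sim\mu':=(\Lambda-\lambda)^2/\Lambda$. Therefore
$$(\operatorname{tr}\sigma^2)^2\le\mathbb E_{x_2,x_3}\operatorname{tr}\Big[\mathbb E_{x_1}u(x_1x_3)^*u(x_1x_2)\cdot\mathbb E_{x_4}v(x_3x_4)v(x_2x_4)^*\Big].$$
The two factors have mean square Hilbert–Schmidt norms $\operatorname{tr}(\sigma|_\mu)^2$ and $\operatorname{tr}(\sigma'|_{\mu'})^2$, where $\sigma'=H_\lambda^*\sigma H_\lambda$. Since $\sigma\le1/J$, we have $\sigma'|_{\mu'}\le J^{-1}H_{\Lambda-\mu'}^*H_{\Lambda-\mu'}$, so the second quantity is at most $J^{-3}$. Cauchy–Schwarz finishes the proof. ∎

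Write $T=T_{\Lambda/2}$. Our hypothesis is that $\operatorname{tr}T^2\gtrapprox1/J$. We have $JT^2\le T$, and $\operatorname{tr}T^4\ge(\operatorname{tr}T^2)^3$ by Hölder's inequality. From now on put
$$\lambda=\Lambda/256,\qquad\kappa=\Lambda/2-\lambda,\qquad\sigma=JT^2|_\lambda.$$
Three applications of Lemma 6.1, starting from $JT^2$, give
$$0\le\sigma\le T_\lambda,\qquad\epsilon:=J\operatorname{tr}\sigma^2\gtrapprox1. \tag{6.1}$$

### 6.2. Isolating one singular value

Let $\Omega_j(x)$ count the prime factors of $x$ above $z_j$, with multiplicity. Put
$$\ell_j=\sum_{p\in\mathcal P,\ p>z_j}\frac1p\ge k-j-\log k-O(1),\qquad R=5\log\frac{64(k+1)}{\epsilon^2}.$$
Call $x$ *typical* if $\Omega_j(x)\ge\frac34\ell_j-R$ for all $0\le j\le k$. Chernoff's bound with parameter $1/5$ shows that $x\sim\Lambda$ is atypical with probability at most $(k+1)e^{-R/5}=\epsilon^2/64$.

Let $\tilde U$ be $U$ restricted to typical integers, and let $\tilde H$ and $\tilde T$ be the corresponding versions of $H_{\Lambda/2}$ and $T$. Then $\|H_{\Lambda/2}-\tilde H\|_2\le\epsilon/8$. Replacing the four factors of $T^2$ one at a time gives
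$$\|T^2-\tilde T^2\|_1\le\epsilon/(2J).$$

Define the random matrices $G(x)=(\tilde U_x)^{2\kappa}(Z/\sqrt2)$, in the notation of §3.2. Let $K$ be the operator with kernel $G(db)$, where $d,b\sim\lambda$. Applying (3.2) entrywise gives $\mathbb E(KK^*)^2=\tilde T^2|_\lambda$. Since $0\le J\sigma\le1$ and $\operatorname{tr}(J\sigma\,T^2|_\lambda)=\epsilon/J$, we obtain
$$\mathbb E\operatorname{tr}\big(J\sigma(KK^*)^2\big)\ge\epsilon/(2J). \tag{6.2}$$

Next we show that
$$\mathbb E\|K\|_2^4\ll k^2e^R/J. \tag{6.3}$$
Take $d,d'\sim\kappa$ and $b\sim\kappa+2\lambda$. By (3.2) and (2.2),
$$\mathbb E\|K\|_2^4=\mathbb E_{d,d'}\big|\mathbb E_b\operatorname{tr}\tilde U(db)\tilde U(d'b)^*\big|^2\le\mathbb E\Big[\min\Big(\frac d{d'},\frac{d'}d\Big)\mathbf 1_{db\text{ typical}}\Big].$$
Split the expectation according to the least $j\ge0$ for which $dd'$ is $z_j$-smooth. Each $j$ contributes at most the product of three independent factors.

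- If $j\ge1$, some prime in $(z_{j-1},z_j]$ divides $dd'$. By (3.1) and Chebyshev's estimate, the primes up to $z_j$ contribute
$$\ll\sup_{v>0}\sum_{p>z_{j-1}}\frac1p\min\Big(pv,\frac1{pv}\Big)\ll e^{-j}.$$
The bound $O(e^{-j})$ is trivial for $j=0$.
- No prime above $z_j$ divides $dd'$. This has probability $e^{-2\kappa\ell_j}\le e^{-0.95\ell_j}$.
- Typicality then forces $\Omega_j(b)\ge\frac34\ell_j-R$. This Poisson variable has mean at most $0.504\ell_j$, so Chernoff's bound with parameter $2/5$ gives probability at most $e^{R-0.05\ell_j}$.

The product is $\ll e^{R-j-\ell_j}\ll ke^R/J$. Summing over $j$ proves (6.3).

By (6.2) and (6.3), we can fix $Z$ and rescale $G$ so that $\|K\|_2=1$ and $\operatorname{tr}(J\sigma(KK^*)^2)\gtrapprox1$. Let $\theta_i$ be the squared singular values of $K$, with left and right singular vectors $v_i,v_i'$. Since $\sum_i\theta_i=1$, some $i$ has $\theta_i\langle J\sigma v_i,v_i\rangle\gtrapprox1$. For this $i$, put $w=J\sigma v_i$. Then
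$$\langle Kv_i',w\rangle=\theta_i^{1/2}\langle v_i,J\sigma v_i\rangle\gtrapprox1. \tag{6.4}$$

### 6.3. Finding the multiplicative function

By (6.1), $ww^*\le J^2\sigma^2\le JH_\lambda H_\lambda^*$. Hence $w=H_\lambda v$ for some $v$ with $\mathbb E\|v(b)\|^2\le J$. In particular $\|w(x)\|\le1$ for every $x$, by (2.2).

By (6.4), Lemma 3.3 applies and supplies a unimodular $g$. Lemma 3.1 with $\phi=gw$ then gives
$$\mathbb E_{x\sim\vartheta/3}\|w_x\|^2\gtrapprox1,\qquad\text{where }w_x=\mathbb E_{d\sim\lambda-\vartheta/3}\,g(d)w(xd).$$
Let $u_x$ be a unit vector in the direction of $w_x$. Substituting $w=H_\lambda v$ and using Cauchy–Schwarz,
$$\|w_x\|^2\le J\,\mathbb E_{b\sim\Lambda-\lambda}\big\|\mathbb E_d\,g(d)\,u_x^*U(xdb)\big\|^2.$$
Apply Lemma 3.1 once more, with $\phi(n)=\sqrt J\,g(n)u_x^*U(xn)$ and $L=1-2\vartheta/3$, averaging over $x$. This changes the laws to $d\sim1-\vartheta$ and $b\sim\vartheta/3$. Since $u_x$ is a unit vector and $xb\sim2\vartheta/3$, the proposition follows. ∎

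## 7. Proof of Proposition 2.4

Choose a small $\epsilon\gtrapprox1$ such that the left side of the hypothesis is at least $\epsilon/J$. Put $z'=z^{\epsilon^2}$, which exceeds $J$. By Mertens' theorem, $d$ is $z'$-smooth with probability $O(\epsilon)$. So by (2.2), the matrices
$$B_h=\mathbb E_d\,g_h(d)U(hd)\mathbf 1_{d\text{ not }z'\text{-smooth}}$$
satisfy $\mathbb E\|B_h\|_\infty^2\gg\epsilon/J$. With $n=hdpm$, their entries are $\mathcal K_h(p,m)/\sqrt{pm}$, where
$$\mathcal K_h(p,m)=c_0\sqrt J\;\mathbb E_d\,g_h(d)a(n)\sqrt{n/N}\,\mathbf 1_{d\text{ not }z'\text{-smooth}}.$$
By (3.1) and Chebyshev's estimate,
$$|\mathcal K_h|\ll\sqrt J\,\sup_X\sum_{z'<p'\le X}\frac1{p'}\sqrt{\frac{p'}X}\ll\frac1{\epsilon^2\sqrt J}.$$

Regard $\mathcal K_h$ as a kernel for the measures $1/p$ and $1/m$. Its $L^2\to L^2$ norm is $\|B_h\|_\infty$. By the Riesz–Thorin theorem, the square of this norm is at most the product of the $L^1\to L^\infty$ and $L^\infty\to L^1$ norms. Hence there are $\chi_h(p)$ and $\psi_h(m)$, bounded by $1$, with
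$$\mathbb E_h\sum_{p,m}\frac{\chi_h(p)\psi_h(m)}{pm}\mathcal K_h(p,m)\gg\frac{\epsilon^3}{\sqrt J}.$$

The function $g_h\mathbf 1_{\text{not }z'\text{-smooth}}$ is a difference of two completely multiplicative functions bounded by $1$. We keep the one with the larger total contribution and call it $g_h$ again. A squarefree pair $(h,d)$ has probability
$$\frac{C_k\,\vartheta^{\omega_{\mathcal P}(h)}(1-\vartheta)^{\omega(d)}}{hd},\qquad C_k\asymp\frac1J.$$
Therefore
$$\Big|\frac1N\sum_{h,d,p,m}\vartheta^{\omega_{\mathcal P}(h)}(1-\vartheta)^{\omega(d)}\sqrt{\frac Nn}\,a(n)g_h(d)\chi_h(p)\psi_h(m)\Big|\gg\epsilon^3. \tag{7.1}$$

The factorizations of a given squarefree $n$ have total weight at most $3^{\omega_{\mathcal Q}(n)}$, and $\sum_{n\le X}6^{\omega_{\mathcal Q}(n)}\ll k^5X$. Define $R$ by $2^R=k^6\epsilon^{-3}$. At a total cost of $O(k^52^{-R})$, we may restrict (7.1) to $\omega_{\mathcal Q}(hm)\le R$ and replace $\sqrt{N/n}$ by
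$$\min\Big(\sqrt{\frac Nn},\,4^R\sqrt{\frac nN}\Big)=2^R\int_{\mathbb R}\Big(\frac{4^Rn}N\Big)^{it}\frac{dt}{2\pi(1/4+t^2)}.$$
The measure here has mass $1$. Fixing the best $t$ and absorbing $n^{it}$ into the bounded factors, we obtain
$$\frac1N\sum_{\substack{h,m\\\omega_{\mathcal Q}(hm)\le R}}\vartheta^{\omega_{\mathcal P}(h)}\Big|\sum_{d,p}(1-\vartheta)^{\omega(d)}a(hmdp)g_h(d)\chi_h(p)\Big|\gtrapprox1. \tag{7.2}$$

Put $\Sigma(m,g)=\sum_{d\ y\text{-smooth}}(1-\vartheta)^{\omega(d)}a(md)g(d)$. Since $a$ has squarefree support, (1.2) reads
$$\mathcal C(a;N,y)=\frac1N\sum_{s\ y\text{-smooth}}\vartheta^{\omega(s)}\max_g\sum_{r\ y\text{-rough}}|\Sigma(rs,g)|.$$
Let $g_{h,\theta}$ be the completely multiplicative function that vanishes at the primes $p\le J$, equals $g_h$ on $\mathcal P$, and equals $e^{2\pi i\theta}\chi_h(p)$ at the primes in $(z,y]$. The inner sum in (7.2) is
$$(1-\vartheta)^{-1}\int_0^1\Sigma(hm,g_{h,\theta})e^{-2\pi i\theta}\,d\theta.$$
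Given the $y$-smooth part $s$ of $hm$, there are at most $2^R$ choices of $h$, and $\omega(s)\le\omega_{\mathcal P}(h)+R$. So the left side of (7.2) is at most $2(2/\vartheta)^R\,\mathcal C(a;N,y)$. As $(\vartheta/2)^R\gtrapprox1$, the proof is complete. ∎

## 8. Proof of Theorem 1.3

The cancellation comes from the standard size-biasing argument for branching random walks, as in Lyons [14].

**Lemma 8.1.** *Let $\mathcal G$ be a set of primes with $\sum_{p\le z,\,p\notin\mathcal G}1/p\ll\sqrt{\log\log z}$ for large $z$, and let $y(N)\to\infty$. Suppose that $a=a_N$ is unimodular, and that $a(pn)=a(n)$ for all $p\in\mathcal G$ with $p\le y(N)$. Then $\mathbb E|S|=o(\sqrt N)$.*

*Proof.* Fix $z$, and condition on $f(p)$ for the primes $p\le z$ in $\mathcal G$. Below, $p$ runs over these primes and $r,r'$ over their products. As $N\to\infty$, the conditional mean of $|S|^2/N$ converges uniformly to
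$$W_z=\sum_{(r,r')=1}\frac{f(r)\overline{f(r')}}{\max(r,r')}=\int_{\mathbb R}\prod_pP_p(f(p)p^{it})\,\frac{dt}{2\pi(1/4+t^2)},\qquad P_p(w)=\frac{1-1/p}{|1-w/\sqrt p|^2}.$$
Since $\mathbb EW_z=1$, it suffices to show that $W_z\to0$ almost surely.

Define a measure $\mathbb Q$ as follows. First sample $t$ from the Cauchy law above, and then sample the variables $w_p=f(p)p^{it}$ independently with densities $P_p$. The martingale $W_z$ is the density of $\mathbb Q$ on the coordinates up to $z$. By [7, Theorem 4.3.5], it tends to $0$ almost surely if $\limsup W_z=\infty$ holds $\mathbb Q$-almost surely.

Put $L=\log\log z$. Jensen's inequality on the interval of radius $1/\log z$ about $t$ gives $\log W_z\ge Y_z-L-O_t(1)$, where $Y_z$ is the mean of $\sum_p\log P_p(w_pp^{iu})$ over $|u|\le1/\log z$. We have
$$\log P_p(w)=\frac{2\operatorname{Re}w}{\sqrt p}+\frac{\operatorname{Re}(w^2)-1}p+O(p^{-3/2}),\qquad\mathbb E_{\mathbb Q}w_p^j=p^{-j/2}\quad(j\ge1).$$
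So $Y_z$ is a sum of independent, uniformly bounded variables. Its mean is $\sum_p1/p+O(1)=L-O(\sqrt L)$, and its variance is $(2+o(1))L$. By the central limit theorem, the event $\limsup(Y_z-L)/\sqrt L\ge1$ has positive probability. It is a tail event, so it has probability $1$. ∎

Now fix a small $\delta>0$. For large $i$, let $\mathcal B_i$ be the set of primes with $\delta i^2<\log\log p\le\delta i^2+1$, omitting the largest if their number is odd. Pair these primes off consecutively, and colour the smaller prime of each pair red. Let $r_i(n)$ count the red primes of $\mathcal B_i$ dividing $n$, and put
$$a(n)=\prod_i(-1)^{\binom{r_i(n)}2}.$$
Lemma 8.1 applies with $\mathcal G$ the set of primes outside all the $\mathcal B_i$. This gives (1.1).

To bound (1.2), put $L=\log\log y$ and use only the blocks with $L/2\le\delta i^2\le3L/4$. There are $\asymp\sqrt{L/\delta}$ of them. By the prime number theorem with its classical error term, paired primes in these blocks have ratio $1+O(e^{-2L})$.

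Call an outcome $(m,d)$ *good* if no partner of a prime factor of $d$ divides $md$, and if $md'\le N$ for every $d'$ obtained by swapping some primes of $d$ with their partners. An outcome can fail to be good only if $n$ is divisible by a full pair, or has more than $L$ prime factors in these blocks, or exceeds $N(1-e^{-L})$. This has probability $O(e^{-L/2})$.

The good outcomes fall into classes under swapping. In each class $m$ is fixed, and the colours of the relevant primes of $d$ are independent uniform bits. The function $g_m(d)$ is a product of bounded functions of single bits. Hence the mean of $a(md)g_m(d)$ over a class factors over the blocks.

Suppose that a block contains at least two primes of $d$, and fix all its bits except $x_1,x_2$. Its factor of $a$ is then $(-1)^{x_1x_2}$ times functions of single bits. The $2\times2$ Hadamard matrix has norm $\sqrt2$, so this block contributes at most $2^{-1/2}$. Therefore
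$$\mathcal C(a;N,y)\le\mathbb E\,2^{-X/2}+O(e^{-L/2}),$$
where $X$ counts the blocks containing at least two primes of $d$.

By the fundamental lemma of the Kubilius model [17], the exponents in $n$ of the primes up to $N^{1/u}$ are independent geometric variables, up to total variation $O(u^{-u}+N^{-1/2})$. Here we may take $u=e^{L/4-1}$. In the independent model, each block is counted by $X$ with probability $1-2/e+o(1)$. Thus, for an absolute constant $c>0$,
$$\mathcal C(a;N,y)\le\exp\big(-c\sqrt{L/\delta}\big)+O(e^{-L/2}).$$
Taking $\delta$ small in terms of $K$ completes the proof. ∎

## 9. Concluding remarks

### 9.1. Unbounded coefficients

The decomposition (2.5) also gives information without a boundedness assumption. Suppose that $\sum_{n\le N}|a'(n)|^2\le N$ and that $a'$ satisfies (1.1). Let $a$ be any sequence bounded by $1$ for which (1.3) fails throughout $[y_0,N]$, with $y_0$ fixed. Pairing the two random sums and applying Hölder's inequality as in Section 2 gives $\sum_{n\le N}a'(n)\overline{a(n)}=o(N)$.

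### 9.2. What remains open

Theorem 1.2 gives a necessary condition for (1.1), and we do not claim a characterization. Our proof allows $g_m$ to depend on the few small primes left in $m$, although the examples in Section 8 do not call for this freedom.

**Question 9.1.** Does Theorem 1.2 remain true with a single function $g$ in place of the $g_m$?

It would also be interesting to determine the correct replacement for the triple logarithm in (1.3), and to treat Rademacher random multiplicative functions. Lemmas 3.2 and 5.1 both rely on holomorphy, so that case needs a new idea.
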